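\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\sm}{\setminus}

\title{A Hilton--Milner theorem for intersecting families\\ of bounded minimum positive co-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Lemons and Palmer showed that, for $n$ large in terms of $r$, every largest intersecting $r$-uniform $n$-vertex hypergraph with minimum positive co-degree at least $k$ is a $k$-kernel system. We find the exact maximum size of such a hypergraph that is not contained in any $k$-kernel system. For each $k$ our result holds for all $r>k$ and all $n>2r$, apart from finitely many pairs $(n,r)$, and the extremal hypergraph is unique when $r\geq k+3$. The case $k=1$ is the Hilton--Milner theorem. The proof combines an analysis of links with a stability result for shadows.
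\end{abstract}

\section{Introduction}

A hypergraph is \emph{intersecting} if no two of its edges are disjoint. By the Erd\H os--Ko--Rado theorem~\cite{EKR}, an intersecting $r$-uniform hypergraph on $n\geq 2r$ vertices has at most $\binom{n-1}{r-1}$ edges. Hilton and Milner~\cite{HM} proved the exact stability version: if $n>2r$ and no vertex lies in all edges, then there are at most $\binom{n-1}{r-1}-\binom{n-r-1}{r-1}+1$ edges, and for $r\geq4$ the extremal hypergraph is unique. Balogh, Lemons and Palmer~\cite{BLP} extended the first of these theorems using the following notions. We identify a hypergraph with its set of edges.

\begin{defn}
The \emph{minimum positive co-degree} $\delta^+_{r-1}(\h)$ of a non-empty $r$-uniform hypergraph $\h$ is the least number of edges containing an $(r-1)$-set, taken over the $(r-1)$-sets that lie in some edge.

For $X\subseteq[n]$ with $|X|=2k-1$, the \emph{$k$-kernel system} $\K(X)$ consists of the $r$-subsets of $[n]$ with at least $k$ vertices in $X$. We write $\K_k=\K([2k-1])$.
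\end{defn}

The main theorem of~\cite{BLP} says that, for large $n$, the $k$-kernel systems are the only largest intersecting hypergraphs with $\delta^+_{r-1}\geq k$. The threshold there is doubly exponential in $r$ in general, and polynomial in $r$ for $k\leq3$. Frankl and Wang lowered it to $n\geq 28r$ for $k=2$ in~\cite{FW1}, and in~\cite{FW2} they proved the bound for
\[
n\geq 2(k+1)^k r\binom{2r-1}{r}\Big/\binom{2k-1}{k},\qquad 4\leq k<r.
\]
Spiro~\cite{Sp} treated $t$-intersecting hypergraphs for large $n$. Both~\cite{BLP} and~\cite{Sp} also observe a rough form of stability: for a suitable $C=C(r)$, such a hypergraph with at least $Cn^{r-k-1}$ edges lies inside a $k$-kernel system. We determine exactly how many edges force this conclusion. The answer comes from the following construction.

\begin{defn}
Let $n>2r$ and $r>k$, and let $X,Y\subseteq[n]$ be disjoint with $|X|=2k-1$ and $|Y|=r-k+1$. The hypergraph $\M(X,Y)$ consists of the $r$-sets $F$ such that
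\[
|F\cap X|>k,\quad\text{or}\quad |F\cap X|=k \text{ and } F\cap Y\neq\emptyset,\quad\text{or}\quad |F\cap X|=k-1\text{ and } Y\subseteq F.
\]
\end{defn}

This hypergraph is intersecting, and its size is
\[
h(n,r,k)=|\K_k|-\binom{2k-1}{k}\left(\binom{n-r-k}{r-k}-1\right).
\]
Let $E$ be an $(r-1)$-subset of an edge. If $|E\cap X|\leq k-1$, then every vertex of $X\sm E$ extends $E$ to an edge. If $|E\cap X|\geq k$, then every vertex of $(X\cup Y)\sm E$ does, and when $E$ meets $Y$ or $|E\cap X|>k$, every vertex outside $E$ does. Hence $\delta^+_{r-1}(\M(X,Y))\geq k$. Moreover, every $r$-set outside $\M(X,Y)$ is disjoint from one of its edges. As $h(n,r,k)<|\K_k|$, it follows that $\M(X,Y)$ is contained in no $k$-kernel system.

Our main result is the following.

\begin{thm}\label{main}
For every $k\geq1$ there is an $n_0(k)$ such that the following holds whenever $r>k$, $n>2r$ and $n\geq n_0(k)$. Let $\h$ be an intersecting $r$-uniform $n$-vertex hypergraph with $\delta^+_{r-1}(\h)\geq k$ that is not contained in a $k$-kernel system. Then
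\[
|\h|\leq h(n,r,k).
\]
If $r\geq k+3$, then equality holds only for the hypergraphs $\M(X,Y)$.
\end{thm}

The threshold $n_0(k)$ does not depend on $r$. In particular, Theorem~\ref{main} contains the theorem of~\cite{BLP} for all $n\geq\max\{2r+1,n_0(k)\}$. (The case $r=k$ is covered by Lemma~\ref{links}(c).) The condition $n>2r$ is needed, since for $n=2r$ the hypergraphs $\K_k,\dots,\K_r$ all have the same size. For $r\in\{k+1,k+2\}$ the $(k+1)$-kernel system also has $h(n,r,k)$ edges, as in the classical case.

We expect that Theorem~\ref{main} holds for all $n>2r$. We do not prove this: for each $k\geq2$ finitely many pairs $(n,r)$ remain open, and we do not compute $n_0(k)$. In Section~\ref{small} we remove the threshold when $r=k+1$.

\section{Proof of Theorem~\ref{main}}

The case $k=1$ is the Hilton--Milner theorem, so from now on $k\geq2$. Throughout,
\[
m=r-k,\qquad s=n-2r\geq1,\qquad N=n-2k+1=2m+s+1,\qquad M=\binom{2k-1}{k}.
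\]
We write $F-x+y$ for $(F\sm\{x\})\cup\{y\}$. With respect to a given set $X$, the \emph{trace} of $F$ is $F\cap X$ and its \emph{tail} is $F\sm X$. The \emph{shadow} $\partial^\ell\G$ consists of the sets obtained by deleting $\ell$ vertices from an edge of $\G$, and $\partial=\partial^1$. The \emph{link} of $A$ is $\h(A)=\{F\sm A: A\subseteq F\in\h\}$. Following~\cite{KMV}, a non-empty uniform hypergraph is \emph{$k$-full} if its minimum positive co-degree is at least $k$. In a $k$-full hypergraph, the link of any proper subset of an edge is $k$-full.

We use four standard results.

\begin{enumerate}
\item[(K)] (Katona~\cite{Ka}.) If $\C$ is $a$-uniform, any two of its members share at least $t$ vertices, and $1\leq\ell\leq t\leq a$, then $|\partial^\ell\C|\geq|\C|\binom{2a-t}{a-\ell}/\binom{2a-t}{a}$.
\item[(L)] (Lov\'asz~\cite{Lo}; see also~\cite{Ke}.) If $\C$ is $a$-uniform and $|\C|=\binom xa$ with $x\geq a$ real, then $|\partial^\ell\C|\geq\binom{x}{a-\ell}$ for $0\leq\ell\leq a$. For $\ell=1<a$, equality holds only if $\C$ is the complete hypergraph on $x$ vertices.
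\item[(E)] (The expander mixing lemma for Kneser graphs, whose spectrum is given in~\cite{Lo2}.) Let $\A,\A'\subseteq\binom{[v]}{m}$ have densities $\alpha,\alpha'$, where $v>2m$. A uniformly random ordered pair of disjoint $m$-sets lies in $\A\times\A'$ with probability at least $\alpha\alpha'-\frac{m}{v-m}\sqrt{\alpha(1-\alpha)\alpha'(1-\alpha')}$.
\item[(S)] (See~\cite{Fr}.) For $x<y$, the \emph{shift} $S_{xy}$ replaces each edge $F$ with $y\in F$, $x\notin F$ by $F-y+x$, unless the latter is already an edge. It preserves size and the intersecting property, and $\partial^\ell S_{xy}(\G)\subseteq S_{xy}(\partial^\ell\G)$. It increases neither the matching number nor the size of the symmetric difference of two hypergraphs. Finitely many shifts lead to a \emph{shifted} hypergraph, that is, one fixed by all shifts.
\end{enumerate}

Part (a) of our first lemma appears in~\cite{BLP}. For a single hypergraph, part (c) is due to Frankl and Wang~\cite{FW2}.

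\begin{lemma}\label{links}
\begin{enumerate}
\item[(a)] Every transversal of a $k$-full hypergraph has at least $k$ vertices.
\item[(b)] Let $\h$ be intersecting and $k$-full, and let $A$ be maximal among the subsets of $[n]\sm P$ that lie in an edge. Then every edge disjoint from $A$ has at least $k$ vertices in $P$.
\item[(c)] If $\LL,\LL'$ are cross-intersecting, $k$-uniform and $k$-full, then $\LL=\LL'=\binom Xk$ for some $(2k-1)$-set $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some edge $F$ meets a given minimal transversal in a single vertex $x$. All vertices extending $F-x$ to an edge belong to that transversal.

(b) If an edge $G$ misses $A$, then $A$ is not an edge. So $\h(A)$ is $k$-full, and it lies in $P$ by maximality. Apply (a) to its transversal $G\cap P$.

(c) Choose $S\in\LL$ and $S'\in\LL'$ with $X=S\cup S'$ as large as possible. If $x\in S\cap S'$, then every $y$ with $S-x+y\in\LL$ lies in $X\sm(S-x)$, a set of size $|X|-k+1\leq k$. Thus $|X|=2k-1$ and all $k$ of these exchanges are possible; each keeps the union equal to $X$. The same holds for $S'$, so an exchange in $S'$ makes any prescribed vertex of $S$ the common vertex. Hence every exchange of $S$ inside $X$ is possible. Iterating gives $\binom Xk\subseteq\LL$, and likewise $\binom Xk\subseteq\LL'$. Finally, a transversal of $\binom Xk$ has at least $k$ vertices in $X$.
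\end{proof}

A \emph{$k$-cover} of $\h$ is a set containing at least $k$ vertices of every edge.

\begin{lemma}\label{cover}
Let $\LL$ be an intersecting $k$-full $(k+1)$-uniform hypergraph. If $\h$ is $k$-full and cross-intersecting with $\LL$, then $\h$ has a $k$-cover of size at most $2k+1$.
\end{lemma}

\begin{proof}
Let $U$ be a largest union of two edges of $\LL$. Call $S\in\LL$ \emph{spanning} if $S\cup S'=U$ for some $S'\in\LL$. Call a vertex $x$ of a spanning edge $S$ \emph{movable} if all edges of $\LL$ containing $S-x$ are spanning. By the choice of $U$, every vertex of $S\cap S'$ is movable. Fix $z\in S\cap S'$. There are at least $k$ vertices $x$ with $S'-z+x\in\LL$. Each lies in $S$, and $S\cup(S'-z+x)=U$. So each is movable, and $S$ has at most one vertex that is not movable.

Suppose some $G\in\h$ has $|G\cap U|<k$. Choose such a $G$ and a spanning $S$ with $|G\cap S|$ minimum. No $x\in G\cap S$ is movable, because one of its $k$ or more replacements would avoid $G$. Therefore $G\cap S=\{x\}$, where $x$ is the only vertex of $S$ that is not movable. Take $y\neq x$ with $G'=G-x+y\in\h$. Then $|G'\cap U|<k$ and $G'\cap S=\{y\}$. So $(G',S)$ is also a minimizing pair, but $y$ is movable, a contradiction.
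\end{proof}

Next we compare a hypergraph with a kernel system by passing to complements, as in~\cite{FF}. Let $\G$ be an intersecting $r$-uniform hypergraph and let $|X|=2j-1$, where $j\leq r$. For $S\subseteq X$ with $|S|<j$, put
\[
\C_S=\{[n]\sm(X\cup F): F\in\G,\ F\cap X=S\}.
\]
Its members have size $a=r+s-|X\sm S|$. The union of $X\sm S$ with a member of $\partial^s\C_S$ is an $r$-set disjoint from an edge of $\G$. Hence
\begin{equation}\label{compl}
|\G\sm\K(X)|=\sum_S|\C_S|,\qquad |\K(X)\sm\G|\geq\sum_S|\partial^s\C_S|.
\end{equation}

\begin{lemma}\label{compare}
Let $e\in\{0,1\}$. Suppose that any two edges of $\G$, possibly equal, with the same trace $S$ of size less than $j$ share at least $2j-1-2|S|+e$ vertices outside $X$. Then $|\K(X)\sm\G|\geq(1+es/n)|\G\sm\K(X)|$.
\end{lemma}

\begin{proof}
Any two members of $\C_S$ share at least $s+e$ vertices. By (K), $|\partial^s\C_S|\geq|\C_S|$ if $e=0$, and $|\partial^s\C_S|\geq\frac{a}{a-s}|\C_S|$ if $e=1$. Now use~\eqref{compl}.
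\end{proof}

For $2\leq j<r$, sorting sets by their traces on $[2j-1]$ and $\{2j,2j+1\}$ gives
\begin{equation}\label{diff}
\begin{aligned}
|\K_j|-|\K_{j+1}|&=\tbinom{2j-1}{j}\left[\tbinom{n-2j-1}{r-j}-\tbinom{n-2j-1}{r-j-1}\right],\\
|\partial\K_j|-|\partial\K_{j+1}|&=\tbinom{2j-1}{j}\left[\tbinom{n-2j-1}{r-j}-\tfrac{j-1}{j+1}\tbinom{n-2j-1}{r-j-1}\right].
\end{aligned}
\end{equation}
In particular $h(n,r,k)=|\K_{k+1}|$ when $m\leq2$. For fixed $m\geq3$ and $n\to\infty$, we have $h(n,r,k)-|\K_{k+1}|=(m-2+o(1))M\binom{N}{m-1}>0$.

Our last lemma makes no assumption on co-degrees. It is proved in the Appendix.

\begin{lemma}\label{stab}
Fix $k\geq2$, let $r\to\infty$ with $2r<n=O(r)$, and put $Q=\binom nr$. Let $\h$ be an intersecting $r$-uniform hypergraph on $[n]$ with
\[
|\h|\geq|\K_k|-\delta\qquad\text{and}\qquad|\partial\h|\leq|\partial\K_k|+o(Q),
\]
where $0\leq\delta\leq e^{-\Omega(n)}Q$. Then $|\h\sm\K(X)|=O(\delta)$ for some $(2k-1)$-set $X$.
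\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $k$ and suppose that there are counterexamples for infinitely many $n$. For each such $n$, take a counterexample $\h$ with $r$ as large as possible. Then $|\h|\geq h(n,r,k)$, and $\h$ is not of the form $\M(X,Y)$. Also $m\geq2$ by Proposition~\ref{rk1} below. After passing to a subsequence, either $s=\Omega(n)$ or $s=o(n)$, and one of the following holds: $r$ is constant; $r\to\infty$ and $n/r\to\infty$; or $r\to\infty$ and $n=O(r)$. All asymptotic notation refers to this subsequence.

We first examine how $\h$ can differ from a given kernel system. Put
\[
c_0=\binom{N-m-1}{m}=\binom{m+s}{m},\qquad c_1=\binom{N-m-2}{m-1}=\frac{m}{m+s}\,c_0,
\]
so that $h(n,r,k)=|\K_k|-M(c_0-1)$. For a $(2k-1)$-set $X$, let $\K=\K(X)$, $\B=\h\sm\K$ and $b=|\B|\geq1$. Let $\D$ be the family of $m$-sets $A\subseteq[n]\sm X$ such that $T\cup A\notin\h$ for some $T\in\binom Xk$. Let $\Sh$ be the family of $m$-subsets of tails of edges in $\B$. Note that $|\D|\leq|\K\sm\h|$, and that an $m$-subset of $[n]\sm X$ belongs to $\D$ if it misses an edge of $\B$.

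If $A\in\D\sm\Sh$, then $\h(A)$ is a proper subfamily of $\binom Xk$. No such subfamily is $k$-full, since a $k$-full one is closed under exchanges inside $X$. So $\h(A)$ is empty. Consequently
\begin{equation}\label{basic}
M(c_0-1)\geq|\K|-|\h|=|\K\sm\h|-b\geq M|\D\sm\Sh|-b.
\end{equation}

\begin{claim}\label{two}
For every $X$, either $\B$ has two distinct tails of size $m+1$, or it has a tail of size at least $m+2$. If $s=\Omega(n)$, then $|\D|\geq c_0+c_1$ and
\[
b\geq\frac{m}{2nr^k}\,|\D|.
\]
\end{claim}

\begin{proof}
Suppose all edges of $\B$ have the same tail $Y$, with $|Y|=m+1$. Every $m$-set disjoint from $X\cup Y$ is then in $\D\sm\Sh$ and so lies in no edge. Thus $\h\subseteq\M(X,Y)$, and equality follows by comparing sizes. This was excluded.

Now let $s=\Omega(n)$. If there are two distinct tails of size $m+1$, then at least $2c_0-\binom{N-m-2}{m}=c_0+c_1$ of the $m$-subsets of $[n]\sm X$ miss one of them. Otherwise some $B\in\B$ has a tail $Y$ of size $m+t$ with $2\leq t\leq k$. For each $y\in Y$ choose $y'\neq y$ with $B-y+y'\in\h$; this edge is again in $\B$. So $\D$ contains every $m$-set $A\subseteq[n]\sm X$ with $A\cap Y=\emptyset$, and every one with $A\cap Y=\{y\}$ and $y'\notin A$. Hence
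\[
|\D|\geq\binom{N-m-t}{m}+(m+t)\binom{N-m-t-1}{m-1}.
\]
The first term is at least $c_0-(t-1)c_1$. The last binomial coefficient is $\Omega(c_1)$, and it is $(1-o(1))c_1$ if $r$ is constant. So the second term is at least $tc_1$, whether $r$ is constant or tends to infinity. Again $|\D|\geq c_0+c_1$.

Finally, $|\Sh|\leq r^kb$, so~\eqref{basic} gives
$2r^kb\geq|\D|-c_0\geq\frac{c_1}{c_0+c_1}|\D|\geq\frac mn|\D|$.
\end{proof}

When $s=\Omega(n)$, let $u=u(X)$ be the largest integer with $|\D|\leq\binom{N-u}{m}$. Claim~\ref{two} shows that $0\leq u\leq m$.

\begin{claim}\label{uclaim}
Let $r\to\infty$ and $s=\Omega(n)$.
\begin{enumerate}
\item[(1)] If $u\to\infty$, then $b=o(|\D|)$.
\item[(2)] If $|\D|=O(c_0)$, then $m-u=O(n/m)$.
\item[(3)] It is impossible that $u=\Omega(m)$.
\end{enumerate}
\end{claim}

\begin{proof}
Put $\theta=m/(m+s-k)$, so that $\theta\leq1-\Omega(1)$ and $\theta=O(m/n)$. Suppose $u\geq k$. For $S\subseteq X$ with $|S|=k-t<k$, the family $\C_S$ defined from $\h$ is $a$-uniform with $a=N-m-t\geq m$. All $m$-subsets of its members lie in $\D$. By (L),
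\[
|\C_S|\leq\binom{N-u}{a}=\binom{N-u}{m}\prod_{i=0}^{u-t-1}\frac{m-i}{a-i}\leq\theta^{u-k}\binom{N-u}{m}.
\]
Also $|\D|>\binom{N-u-1}{m}\geq\frac sn\binom{N-u}{m}$. Therefore $b=O(\theta^{u-k}|\D|)$. This gives (1). If $u=\Omega(m)$, then $\theta^{u-k}=o(m/(nr^k))$, contrary to Claim~\ref{two}; this gives (3). Part (2) follows from
$|\D|>\binom{N-u-1}{m}\geq(1+m/n)^{m-u}c_0$.
\end{proof}

It remains to find, in each of the three cases, a set $X$ that leads to a contradiction.

\medskip\noindent{\bf Case 1:} $r$ is constant.\smallskip

By Claim~\ref{two}, $b=\Omega(n^{m-1})$ for every $X$. This has the following consequence.
\begin{quote}
$(*)$ If $P$ is a $k$-cover of bounded size, then any two edges with exactly $k$ vertices in $P$ share a vertex outside $P$.
\end{quote}
Indeed, suppose their tails $A,A'$ are disjoint. The links $\h(A)$ and $\h(A')$ lie in $P$ and are cross-intersecting, so both equal some $\binom Xk$ by Lemma~\ref{links}(c). Every edge outside $\K(X)$ must meet both $A$ and $A'$, and hence has at least $k+2$ vertices in $P\cup A\cup A'$. This gives $b=O(n^{m-2})$, a contradiction.

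A $k$-cover of bounded size exists. Put $P_0=\emptyset$. For $1\leq i\leq r+1$, let $A_i$ be a maximal subset of $[n]\sm P_{i-1}$ lying in an edge, and put $P_i=P_{i-1}\cup A_i$. Every edge misses some $A_i$, so $P_{r+1}$ is a $k$-cover by Lemma~\ref{links}(b). If some edge has exactly $k$ vertices in $P_{r+1}$, add the vertices of one such edge. By $(*)$ we obtain a $(k+1)$-cover $P$ of bounded size.

For each $(k+1)$-set $S\subseteq P$, take a maximal collection of edges with trace $S$ on $P$ and pairwise disjoint tails. Let $P'$ be the union of $P$ with the edges of all those collections that have at most $r$ members. Put
\[
\LL=\{F\cap P': F\in\h,\ |F\cap P'|=k+1\}.
\]
Since $|\h|=\Omega(n^{m-1})$, the family $\LL$ is non-empty. Each $S\in\LL$ lies in $P$, and its collection has more than $r$ members, for otherwise every edge with trace $S$ would meet $P'\sm P$. So $S$ is a transversal of $\h$, and $\LL$ is intersecting. Moreover, $\LL$ is the union of the links $\h(F\sm P')$ with $|F\cap P'|=k+1$, so it is $k$-full.

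Lemma~\ref{cover} now gives a $k$-cover $U$ of $\h$, which we may enlarge to size exactly $2k+1$. By $(*)$, Lemma~\ref{compare} applies to $U$ with $j=k+1$ and $e=0$. Thus $|\h|\leq|\K_{k+1}|\leq h(n,r,k)$, and the last inequality is strict if $m\geq3$. So $\h$ is not a counterexample.

\medskip\noindent{\bf Case 2:} $r\to\infty$ and $p:=r/n\to0$.\smallskip

Put $\rho=1-c_0/\binom Nm$. Then $\rho\geq1-(1-m/N)^{m+1}=\Omega(\min\{1,m^2/n\})$, so $p=o(\rho)$. Also
\[
|\h|\geq\rho M\binom Nm=(1-o(1))\rho M\binom nm.
\]
Call an $m$-set $A$ \emph{perfect} if $\h(A)=\binom{X_A}{k}$ for some $(2k-1)$-set $X_A$. Let $\h_0$ consist of the edges that contain no perfect set.

We claim that $\partial^k\h_0$ does not contain $L=(k+1)^2+2$ pairwise disjoint sets. Suppose it does, and put $P_0=\emptyset$. For $1\leq i\leq k+1$, take one of the $L$ sets that avoids $P_{i-1}$, extend it to a maximal subset $A_i$ of $[n]\sm P_{i-1}$ lying in an edge of $\h$, and put $P_i=P_{i-1}\cup A_i$. Each $A_i$ meets at most $k+1$ of the $L$ sets. So the process can be carried out, and two of the sets, $A$ and $A'$, avoid $P_{k+1}$. Any $S\in\h(A)$ misses some $A_i$, so $S\subseteq P_{k+1}$ by Lemma~\ref{links}(b). The same holds for $\h(A')$. The two links are therefore cross-intersecting, and $A$ is perfect by Lemma~\ref{links}(c). This is a contradiction.

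We bound $|\h_0|$ by a standard shifting argument (compare~\cite{Fr}). By (S) we may assume for this purpose that $\h_0$ is shifted. If an edge $\{x_1<\dots<x_r\}$ had $x_{k+i}\geq Li$ for all $1\leq i\leq m$, then $\partial^k\h_0$ would contain the disjoint sets $\{L-j,2L-j,\dots,mL-j\}$ for $0\leq j<L$. So every edge has at least $k+i$ vertices in $[Li]$ for some $i\geq1$, and
\[
|\h_0|\leq\binom nr\sum_{i\geq1}2^{Li}p^{k+i}=O(p)\binom nm.
\]
Each perfect set lies in exactly $M$ edges. Hence the perfect sets have density at least $(1-o(1))\rho$ among all $m$-sets.

Sort the perfect sets $A$ into classes according to $X_A$. Suppose no class has density at least $\rho/6$. Then the classes can be divided into two families $\A,\A'$ with densities $\alpha,\alpha'\geq\rho/6$. By (E), a random disjoint pair $(A,A')$ lies in $\A\times\A'$ with probability at least $(1-o(1))\alpha\alpha'$. The probability that it lies there and $A'$ meets $X_A$ or $A$ meets $X_{A'}$ is $O(p(\alpha+\alpha'))=o(\alpha\alpha')$. So for some pair the links $\binom{X_A}{k}$ and $\binom{X_{A'}}{k}$ are cross-intersecting. This forces $X_A=X_{A'}$, which is impossible.

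Thus some $X$ satisfies $|\D|\leq(1-\rho/6)\binom Nm$. Since $\binom{N-v}{m}\geq(1-vm/N)\binom Nm$, we get
\[
u\geq\lfloor\rho N/(6m)\rfloor=\Omega(\min\{m,n/m\}),
\]
which tends to infinity. Claim~\ref{uclaim}(1) and~\eqref{basic} give $|\D|=O(c_0)$, so $m-u=O(n/m)$ by Claim~\ref{uclaim}(2). Hence either $u\geq m/2$, or $m=O(n/m)$. In both cases $u=\Omega(m)$, contradicting Claim~\ref{uclaim}(3).

\medskip\noindent{\bf Case 3:} $r\to\infty$ and $n=O(r)$.\smallskip

Put $Q=\binom nr$ and $\delta=Mc_0$. As $c_0\leq\binom{n-r}{r}\leq(1-r/n)^rQ$, we have $\delta\leq e^{-\Omega(n)}Q$. To apply Lemma~\ref{stab} we must bound $|\partial\h|$. Let $\h^+$ be the family of $(r+1)$-sets containing an edge of $\h$, and define $\K_k^+$ in the same way.

The hypergraph $\h^+$ is $k$-full. Indeed, a member of $\h$ has $n-r\geq k$ extensions in $\h^+$. A member of $\partial\h^+\sm\h$ has the form $F-x+y$ with $F\in\h$, and every vertex extending $F-x$ to an edge of $\h$ extends $F-x+y$ to an edge of $\h^+$. Double counting gives
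\begin{equation}\label{double}
(r+1)|\h^+|\geq(n-r)|\h|+k\big(|\partial\h^+|-|\h|\big),
\end{equation}
and equality holds when $\h$ is replaced by $\K_k$.

Next, $|\h^+|\leq|\K_k^+|+\delta$. If $s\geq3$, this holds because $\h^+$ is not a counterexample, by the maximality of $r$. If $s=2$, then $\h^+$ contains at most one set from each complementary pair, and $\K_k^+$ contains exactly one. If $s=1$, then no member of $\h^+$ has its complement in $\h$, so $|\h^+|\leq Q-|\h|$, whereas $|\K_k^+|=Q-|\K_k|$.

It follows from~\eqref{double} that $|\partial\h^+|\leq|\partial\K_k^+|+n\delta$. Every $r$-set containing a member of $\partial\h$ lies in $\partial\h^+$. Therefore
\[
\frac{|\partial\h|}{\binom n{r-1}}\leq\frac{|\partial\h^+|}{Q}\leq\frac{|\partial\K_k^+|}{Q}+o(1)=\frac{|\partial\K_k|}{\binom n{r-1}}+o(1).
\]
The last step holds because both shadows consist of all sets of the relevant size with at least $k-1$ vertices in $[2k-1]$. Lemma~\ref{stab} now yields an $X$ with $b=O(c_0)$. Hence $|\D|\leq|\K\sm\h|\leq Dc_0$ for some integer constant $D$. If $s=\Omega(n)$, this contradicts parts (2) and (3) of Claim~\ref{uclaim}.

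So let $s=o(n)$. Each edge of $\B$ is disjoint from at least $c_0$ members of $\K$, none of which is in $\h$. At most $\binom{n-r-1}{r}=\frac{s}{r+s}\binom{n-r}{r}=o(c_0)$ of the $r$-sets are disjoint from two given distinct edges. Hence $b\leq D$.

If an edge of $\B$ had at most $k-2$ vertices in $X$, then exchanging each of its vertices in turn would give $r$ distinct edges of $\B$. So all tails of $\B$ have size $m+1$. The link of such a tail $Y$ is a $k$-full subfamily of $\binom{X}{k-1}$. By Lemma~\ref{links}(a), no edge of $\B$ can miss $Y$. Thus every tail contains at most one $m$-set disjoint from $Y$.

By Claim~\ref{two} there are two distinct tails. At least $c_0+c_1$ members of $\D$ miss one of them, and at most $2b$ of these lie in $\Sh$. Now~\eqref{basic} gives $M(c_1-2b)\leq b$. This is false for large $n$, since $b\leq D$ and $c_1\geq m\to\infty$.
\end{proof}

\section{Removing the threshold on $n$ when $r=k+1$}\label{small}

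For the smallest admissible uniformity, Lemmas~\ref{links}--\ref{compare} already settle every $n>2r$.

\begin{prop}\label{rk1}
Let $k\geq2$, $r=k+1$ and $n>2r$. If $\h$ is an intersecting $r$-uniform $n$-vertex hypergraph with $\delta^+_{r-1}(\h)\geq k$ that is not contained in a $k$-kernel system, then $|\h|\leq h(n,r,k)=\binom{2r-1}{r}$.
\end{prop}

\begin{proof}
Lemma~\ref{cover} with $\LL=\h$ gives a $k$-cover $U$, which we take to have size $2k+1$. Suppose two distinct vertices $y,y'\notin U$ lie in edges. Their links lie in $U$ and are cross-intersecting, so both equal some $\binom Xk$. An edge outside $\K(X)$ would contain $y$, $y'$ and $k$ vertices of $U$, which is too many. Then $\h\subseteq\K(X)$, contrary to assumption. So at most one vertex outside $U$ lies in an edge, and Lemma~\ref{compare} with $j=k+1$ and $e=0$ gives $|\h|\leq|\K_{k+1}|=\binom{2r-1}{r}$.
\end{proof}

\section*{Appendix}

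Here we prove Lemma~\ref{stab}. The main tool is the pushing--pulling method of Ahlswede and Khachatrian~\cite{AK}, applied to the quantity
\[
\Lambda_\lambda(\G)=|\G|-\lambda|\partial\G|.
\]
For earlier bounds on shadows of large intersecting families, see~\cite{AAK,LM}. All hypergraphs $\G$ below are $r$-uniform on $[n]$. For $1\leq j\leq r$ put
\[
\lambda_j=\frac{s(j+1)}{s(j+1)+2(r-j)},
\]
so that $0<\lambda_1<\dots<\lambda_r=1$. By~\eqref{diff}, $\Lambda_{\lambda_j}(\K_j)=\Lambda_{\lambda_j}(\K_{j+1})$ for $2\leq j<r$.

Call $\G$ \emph{$\ell$-symmetric} if it is intersecting, shifted, and invariant under the permutations of $[\ell]$. A $(2j-1)$-symmetric hypergraph satisfies the hypothesis of Lemma~\ref{compare} with $X=[2j-1]$ and $e=1$. Indeed, suppose two edges with trace $S$ share at most $2j-1-2|S|$ vertices outside $X$. In one of them, replace $S$ by a disjoint subset of $X$ of the same size, and move the shared vertices to unused vertices of $X$. This produces two disjoint edges.

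\begin{lemma}\label{push}
Let $2\leq j\leq r$, $\lambda>\lambda_{j-1}$ and $1\leq\ell\leq2j-2$. For every $\ell$-symmetric $\G$ there is an $(\ell+1)$-symmetric $\G'$ with
\[
\Lambda_\lambda(\G')-\Lambda_\lambda(\G)\geq8^{-j}(\lambda-\lambda_{j-1})\,|\G\triangle\G'|.
\]
\end{lemma}

\begin{proof}
Take tails with respect to $[\ell+1]$. The \emph{layer} of a tail $\tau$ is the family of all $r$-sets with that tail, and its \emph{level} is $a=r-|\tau|$. The hypergraph $\G$ contains none of a layer, all of it, or exactly the members that avoid $\ell+1$. Call $\tau$ \emph{partial} if $1\leq a\leq\ell$ and the last alternative holds. Let $\G_0$ be the union of the layers contained in $\G$. Moving a vertex to $\ell+1$ shows:
\begin{quote}
$(\dagger)$ If $\G$ meets the layer of $\tau$, its level is at most $\ell$, and $x\in\tau$, then the layer of $\tau-x$ lies in $\G_0$.
\end{quote}

Write $\bar a=\ell+1-a$. We keep a random set of partial tails, as follows. For each pair of levels $a\neq\bar a$, keep all partial tails of level $a$ with probability $\bar a/(\ell+1)$, and otherwise keep all those of level $\bar a$. If $a=\bar a$, choose a uniformly random vertex $y>\ell+1$ and keep the partial tails of level $a$ that contain $y$. Let $\G^*$ be the union of $\G_0$ and the whole layers of the kept tails.

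The hypergraph $\G^*$ is intersecting. Each of its edges is mapped into $\G$ by a permutation of $[\ell+1]$, so it meets all edges of $\G_0$. Suppose two kept tails, of levels $a$ and $a'$, are disjoint. Then $a+a'>\ell$ because $\G$ is intersecting, and $a+a'\neq\ell+1$ by construction. So any two members of their layers meet inside $[\ell+1]$.

Let $\tau$ be partial of level $a$. The sets $E\cup\tau$ with $E\in\binom{[\ell]}{a-1}$ lie in $\partial\G$. They do not lie in $\partial\G_0$: adding a vertex of $[\ell+1]$ gives a set with tail $\tau$, and adding any other vertex gives a set outside $\G$, by $(\dagger)$. On the other hand, $(\dagger)$ shows that adding the whole layer of $\tau$ to $\G_0$ creates at most $\binom{\ell+1}{a-1}$ new shadow sets. With
\[
f_a=\binom\ell a-\lambda\binom\ell{a-1},\qquad g_a=\binom{\ell+1}a-\lambda\binom{\ell+1}{a-1},
\]
we obtain
\[
\Lambda_\lambda(\G^*)-\Lambda_\lambda(\G)\geq\sum_{\tau\text{ kept}}g_{r-|\tau|}-\sum_{\tau\text{ partial}}f_{r-|\tau|}.
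\]
A partial tail of level $a\neq\bar a$ contributes in expectation
\[
\frac{\bar a}{\ell+1}\,g_a-f_a=\frac{\lambda}{\bar a+1}\binom{\ell}{a-1}\geq\frac{\lambda}{\ell+1}.
\]
If $a=\bar a$, then $a\leq j-1$ and the expected contribution is
\[
\frac{r-a}{n-2a}\,g_a-f_a=\binom{2a}{a}\frac{n-2a+sa}{2(a+1)(n-2a)}\,(\lambda-\lambda_a)\geq\frac{\lambda-\lambda_{j-1}}{2}.
\]
So some outcome gains at least $(\lambda-\lambda_{j-1})/(\ell+1)$ per partial tail. Each partial tail accounts for at most $2^{\ell+1}$ members of $\G\triangle\G^*$, and $(\ell+1)2^{\ell+1}\leq8^j$. Thus $\G^*$ satisfies the required inequality.

Finally, apply shifts $S_{xy}$ with $\ell+1<x<y$ to $\G^*$ until none has any effect, and call the result $\G'$. By $(\dagger)$, the tails of $\G^*$ are closed under deleting a vertex, as long as the level stays at most $\ell+1$. By (S) these shifts preserve this property, so $\G'$ is $(\ell+1)$-symmetric. They do not decrease $\Lambda_\lambda$. They also do not increase the distance to $\G$, which they fix.
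\end{proof}

\begin{lemma}\label{linear}
If $2\leq j\leq r$ and $\lambda_{j-1}\leq\lambda\leq\lambda_j$, then $\Lambda_\lambda(\G)\leq\Lambda_\lambda(\K_j)$ for every intersecting $\G$.
\end{lemma}

\begin{proof}
Let $\Phi(t)$ be the maximum of $t|\G|-|\partial\G|$ over all intersecting $\G$. This function is continuous and piecewise linear, and away from its breakpoints its slope is the size of any maximizer. For $1/\lambda_j<t<1/\lambda_{j-1}$, shifting and Lemma~\ref{push} give a $(2j-1)$-symmetric maximizer. By Lemma~\ref{compare} its size is at most $|\K_j|$. So the non-negative function $\Phi(t)-(t|\K_j|-|\partial\K_j|)$ is non-increasing on $[1/\lambda_j,1/\lambda_{j-1}]$, and it suffices to show that it vanishes at $1/\lambda_j$. For $j=r$ this holds because (K) gives $\Phi(1)=0=|\K_r|-|\partial\K_r|$. For $j<r$ it follows by downward induction, as $\Lambda_{\lambda_j}(\K_j)=\Lambda_{\lambda_j}(\K_{j+1})$.
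\end{proof}

\begin{proof}[Proof of Lemma~\ref{stab}]
Call an intersecting hypergraph \emph{good} if it has the same size as $\h$ and its shadow is no larger than that of $\h$. Shifts preserve this property. All estimates below are uniform over good hypergraphs. We will often use that the $r$-sets with a prescribed trace on a set of bounded size number $\Omega(Q)$.

\medskip\noindent{\bf Step 1:} {\it There are constants $\varepsilon,D>0$ such that, if $\G$ is good, $|X|=2k-1$ and $|\G\sm\K(X)|\leq\varepsilon Q$, then $|\G\sm\K(X)|\leq D\delta$.}\smallskip

Put $b=|\G\sm\K(X)|$, and let $w$ be an integer with $2k\leq w\leq r/3$. For $S\subseteq X$ with $|S|<k$, the family $\C_S$ is $a$-uniform with $a=N-r+|S|$, and $\binom{N-w}{a}\geq(r/2n)^w\binom Na$. So there is a constant $\gamma>0$ such that $b\leq\gamma^wQ$ implies $|\C_S|\leq\binom{N-w}{a}$ for all $S$.

Assume $b\leq\gamma^wQ$. For non-empty $\C_S$, write $|\C_S|=\binom xa$ with $a\leq x\leq N-w$. Then $x-a+s\leq a-(w-2k+1)$, so (L) gives
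\[
\frac{|\partial^s\C_S|}{|\C_S|}\geq\prod_{i=0}^{s-1}\frac{a-i}{x-a+s-i}\geq1+\frac{w-2k+1}{n}.
\]
By~\eqref{compl}, $\delta\geq(w-2k+1)b/n$. Take $\varepsilon=\gamma^{2k}$. The choice $w=2k$ gives $b\leq n\delta\leq e^{-\Omega(n)}Q$. We may therefore take $w=\lfloor\eta n\rfloor$ for a small constant $\eta>0$, which gives $b=O(\delta)$.

\medskip\noindent{\bf Step 2:} {\it If $\G$ is good and shifted, then $|\G\sm\K_k|=o(Q)$.}\smallskip

Put $\lambda=(\lambda_{k-1}+\lambda_k)/2$. Both $\lambda$ and $\lambda_k-\lambda_{k-1}$ are $\Theta(s/n)$. Hence $\Lambda_\lambda(\G)\geq\Lambda_\lambda(\K_k)-o(sQ/n)$. Apply Lemma~\ref{push} with $j=k$ for $\ell=1,\dots,2k-2$ in turn, to obtain a $(2k-1)$-symmetric $\G'$. By Lemma~\ref{linear} the total increase of $\Lambda_\lambda$ is $o(sQ/n)$, so $|\G\triangle\G'|=o(Q)$.

Put $x=|\K_k|-|\G'|$ and $y=|\partial\K_k|-|\partial\G'|$. We have $x-\lambda y\leq o(sQ/n)$, while Lemma~\ref{linear} gives $x-\lambda_ky\geq0$. Thus $y\leq o(Q)$, and then $x\leq o(sQ/n)$. Lemma~\ref{compare} with $e=1$ gives $|\G'\sm\K_k|\leq nx/s=o(Q)$.

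\medskip\noindent{\bf Step 3:} {\it If $\G$ is good and $|S_{xy}(\G)\sm\K(X)|\leq D\delta$, then $|\G\sm\K(X')|=o(Q)$ for some $(2k-1)$-set $X'$.}\smallskip

If $X$ contains both or neither of $x,y$, we can take $X'=X$. Otherwise $W=X\cup\{x,y\}$ has size $2k$. We have $|S_{xy}(\G)\triangle\K(X)|=O(\delta)$, and for each $i$ the shift preserves the number of edges with $i$ vertices in $W$. So $\G$ has $O(\delta)$ edges with fewer than $k$ vertices in $W$, and it misses $O(\delta)$ of the $r$-sets with more than $k$ vertices in $W$.

For $R\in\binom Wk$, let $d_R$ be the proportion of $m$-sets $A\subseteq[n]\sm W$ with $R\cup A\in\G$. Then $\sum_Rd_R=M+o(1/n)$, and there are exactly $M$ complementary pairs $\{R,R'\}$ in $\binom Wk$. The two families of tails belonging to such a pair are cross-intersecting and lie in a set of size $2m+s$. By (E),
\[
d_Rd_{R'}\leq\Big(\frac{m}{m+s}\Big)^2(1-d_R)(1-d_{R'}),\qquad\text{whence}\qquad1-d_R-d_{R'}\geq\frac{d_Rd_{R'}}{n}.
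\]
Summing over the pairs shows that, in every pair, one density is $1-o(1)$ and the other is $o(1)$. Thus there is a family $\J\subseteq\binom Wk$ of size $M$ such that $|\G\triangle\G_\J|=o(Q)$, where
\[
\G_\J=\Big\{F\in\tbinom{[n]}{r}:|F\cap W|>k\text{ or }F\cap W\in\J\Big\}.
\]

A uniformly random member of $\partial\G_\J$ with a given trace on $W$ extends to a uniformly random member of $\G_\J$ with some fixed trace, by adding either a fixed vertex of $W$ or a random vertex outside $W$. Hence
\[
|\partial\G|\geq|\partial\G_\J|-o(Q)=|\partial\K_k|+(|\partial\J|-M)\binom{n-2k}{m}-o(Q).
\]
As $\G$ is good, $|\partial\J|\leq M$. By the equality case of (L), $\J=\binom{X'}{k}$ for a $(2k-1)$-set $X'\subseteq W$. So $\G_\J=\K(X')$, as required.

\medskip
To finish, take a sequence of shifts that turns $\h$ into a shifted hypergraph. By Steps 2 and 1, the last hypergraph in the sequence has at most $D\delta$ edges outside a $k$-kernel system. By Steps 3 and 1, this property passes from each hypergraph in the sequence to its predecessor, with the same constant $D$. Therefore it holds for $\h$.
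\end{proof}

\end{document}
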